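\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CR}{\hat{\mathbb{C}}}
\newcommand{\CS}{\mathbb{C}^*}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Dynamic rays in $\CS$ via arc length]{Dynamic rays of finite order
self-maps of the punctured plane via arc length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a finite composition of transcendental self-maps of $\CS$ of
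finite order. Fagella and Mart\'i-Pete proved that each escaping point of
$f$ is joined to zero or infinity by a curve on which the iterates escape
uniformly. We give a short and elementary proof of this theorem. Consider
the curves along which $\bigl|\log|z|\bigr|$ grows as fast as the
cylindrical arc length, up to an additive loss of~$5$. A linear
differential inequality shows that, near the essential singularities,
preimages of such curves are again of this kind. The theorem then follows
from the Arzel\`a--Ascoli theorem.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{transcendental self-map} of the punctured plane
$\CS:=\C\setminus\{0\}$ is a holomorphic function $f:\CS\to\CS$ with
essential singularities at zero and at infinity. An orbit of $f$ can leave
every compact subset of $\CS$ by approaching either singularity, or by
jumping between the two. All these behaviours are captured by the
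\textit{height}
$$
h(z):=\bigl|\log|z|\bigr|,
$$
in terms of which the \textit{escaping set} of $f$, studied in
\cite{martipete}, is
$$
I(f):=\{z\in\CS\ :\ h(f^n(z))\to+\infty \mbox{ as } n\to\infty\}.
$$
Let $M(r,f)$ and $m(r,f)$ be the maximum and the minimum of $|f|$ on the
circle $|z|=r$. The map $f$ has \textit{finite order} if
$$
\limsup_{r\to+\infty}\frac{\log\log M(r,f)}{\log r}<+\infty
\quad\mbox{ and }\quad
\limsup_{r\to0}\frac{\log\log 1/m(r,f)}{\log 1/r}<+\infty.
$$

Curves of escaping points were first studied for entire functions. Devaney
and Krych \cite{dk} described them for certain exponential maps, and
Devaney and Tangerman \cite{dt} for a wider class. Eremenko \cite{eremenko}
asked whether such a curve joins each escaping point to infinity. This was
confirmed for the exponential family by Schleicher and Zimmer \cite{sz} and
for the cosine family by Rottenfu\ss{}er and Schleicher \cite{rs}.
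Rottenfu\ss{}er, R\"uckert, Rempe and Schleicher \cite{rrrs} showed that the
answer is negative in general, but positive for finite compositions of
functions of finite order with bounded singular set. Bara\'nski
\cite{baranski} treated finite order functions of disjoint type
independently. See \cite[Section~7]{br} for a survey.

The corresponding result in the punctured plane is due to Fagella and
Mart\'i-Pete \cite[Theorem~1.4]{fm}. Here a \textit{ray tail} is an
injective curve $\gamma:[0,+\infty)\to\CS$ such that
$h(f^n(\gamma(t)))\to+\infty$ both as $t\to+\infty$, for each fixed
$n\geqslant0$, and as $n\to\infty$, uniformly in $t$.

\begin{thm}\label{thm:main}
Suppose that $f=f_k\circ\cdots\circ f_1$, where $k\geqslant1$ and each $f_i$
is a transcendental self-map of $\CS$ of finite order. Then each
$z\in I(f)$ is joined to zero or to infinity by a curve on which
$f^n\to\{0,\infty\}$ uniformly in the spherical metric. This curve can be
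taken to be a ray tail.
\end{thm}

The proof in \cite{fm} adapts that of \cite{rrrs}. One passes to
logarithmic coordinates, shows that the tracts have bounded slope and
bounded wiggling, deduces a head-start condition and checks that it
survives composition. This condition orders the points with a given
external address by their speed of escape. Separately, one constructs
unbounded continua of such points, which are then identified as arcs
through the order characterisation of the arc. A second route, suggested by
Rempe-Gillen \cite[Remark~1.8]{fm}, applies the same theory from
\cite{rrrs} to a non-autonomous system.

The purpose of this paper is to prove Theorem~\ref{thm:main} without any of
these steps. We work directly in $\CS$, and obtain it from the following
quantitative statement.

\begin{thm}\label{thm:estimate}
Let $f$ be as in Theorem~\ref{thm:main} and let $z\in I(f)$. There exist
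$N\in\N$ and a curve $\gamma:[0,+\infty)\to\CS$ with $\gamma(0)=z$ such that
\begin{equation}\label{eq:main}
h\bigl(f^n(\gamma(s))\bigr)\geqslant h\bigl(f^n(z)\bigr)+s-5
\quad\mbox{ for all } n\geqslant N \mbox{ and } s\geqslant0.
\end{equation}
\end{thm}

We draw a radial half-line from a late point of the orbit of $z$, pull it
back along the orbit and take a limit. Pulling back straight lines is the
classical way to construct rays \cite{sz,rs}, and unbounded connected sets
are pulled back along a prescribed orbit in \cite{rempe} and
\cite[Theorem~3.3]{rrrs}. The use of expansion in the metric $|dz|/|z|$
goes back to Eremenko and Lyubich \cite{el}. The ideas of treating the
factors of $f$ one at a time, and of exchanging the two singularities by
inversion, appear in \cite[Remark~1.8]{fm}. The new ingredient is
Proposition~\ref{prop:steep}, an inequality between height and arc length
that passes from a curve to its preimage \textit{with the same constant}.
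This one inequality makes the limit a curve, sends it to an essential
singularity and forces it to escape uniformly.

\begin{rmk}
The argument relies on the explicit form of finite order maps of $\CS$. It
does not address the uniqueness of ray tails, the Cantor bouquets or the
more general maps with good geometry that are also studied in \cite{fm},
and it does not reprove the theorem of \cite{rrrs} on entire functions.
\end{rmk}

\noindent
\textbf{Structure of the paper.} Section~\ref{sec:order} records the
asymptotics of finite order maps and the fact that curves can be lifted by
them. Section~\ref{sec:steep} contains the length estimate, and
Section~\ref{sec:proof} the proofs of the two theorems. Only textbook
results are used without proof.

\medskip
\noindent
\textbf{Notation.} We put $\N=\{0,1,2,\ldots\}$ and
$\CR=\C\cup\{\infty\}$. Curves are continuous maps, and a curve is
\textit{smooth} if it is $C^1$ with nowhere vanishing derivative. A
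\textit{lift} of a curve $\Gamma$ by a map $g$ is a curve $\gamma$ with
$g\circ\gamma=\Gamma$. Lengths are measured in the \textit{cylindrical
metric} $|dz|/|z|$, and $\ell_\gamma(t)$ is the length of
$\gamma|_{[0,t]}$. The function $h$ is $1$-Lipschitz in this metric, and
the inversion $z\mapsto1/z$ is an isometry that preserves $h$. A holomorphic
map $g:\CS\to\CS$ stretches lengths at $z$ by the factor
$$
Dg(z):=|zg'(z)/g(z)|.
$$
Since the sets $\{h\leqslant c\}$ are compact, every sequence $(w_n)$ in
$\CS$ satisfies
\begin{equation}\label{eq:proper}
h(g(w_n))\to+\infty\quad\Longrightarrow\quad h(w_n)\to+\infty.
\end{equation}

\section{Functions of finite order}\label{sec:order}

In this section and the next, $g$ denotes a transcendental self-map of $\CS$
of finite order. It is well known that
\begin{equation}\label{eq:form}
g(z)=z^\nu\exp\bigl(P(z)+Q(1/z)\bigr),
\end{equation}
where $\nu\in\Z$ and $P,Q$ are non-constant polynomials. Indeed, if $\nu$
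is the winding number about zero of the image of the unit circle, then
$z^{-\nu}g(z)$ has a holomorphic logarithm on $\CS$. Its Laurent series
gives \eqref{eq:form} with $P$ and $Q$ entire, and neither is constant
because both singularities are essential. Finite order means that
$\re P(z)$ and $-\re Q(z)$ are bounded above by a power of $|z|$ for large
$|z|$. Hence $P$ and $Q$ are polynomials, by the Borel--Carath\'eodory
inequality.

The map $g(1/z)$ also has the form \eqref{eq:form}, so it will be enough to
argue near infinity. Let $az^p$, with $p\geqslant1$, be the leading term of
$P$. From
\begin{equation}\label{eq:Dg}
Dg(z)=\bigl|\nu+zP'(z)-z^{-1}Q'(1/z)\bigr|
\end{equation}
we see that $g$ has finitely many critical points, and that
$Dg(z)\to+\infty$ as $h(z)\to+\infty$. More precisely, we have the
following bounds.

\begin{lem}\label{lem:bounds}
There exist $b,r>0$ such that, whenever $x:=\log|z|\geqslant r$,
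\begin{enumerate}
\item[(a)] $h(g(z))\leqslant 2be^{px}$;
\item[(b)] $Dg(z)\geqslant be^{px}$;
\item[(c)] $Dg(z)\geqslant (p-e^{-x/2})\,h(g(z))$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:form} and \eqref{eq:Dg}, as $x\to+\infty$,
$$
h(g(z))\leqslant|a|e^{px}\bigl(1+O(xe^{-x})\bigr)
\quad\mbox{ and }\quad
Dg(z)=|a|e^{px}\bigl(p+O(e^{-x})\bigr).
$$
Both error terms are $o(e^{-x/2})$, so we can take $b=3|a|/4$ and $r$ large.
\end{proof}

Next we check that curves can always be lifted by $g$. This combines the
continuation argument of \cite[Proposition~2.3]{rrrs} with Keen's
observation \cite{keen} that $g$ has no asymptotic values in $\CS$.

\begin{lem}\label{lem:lift}
If $\Gamma:[0,+\infty)\to\CS$ is a curve and $g(z)=\Gamma(0)$, then $\Gamma$
has a lift $\gamma:[0,+\infty)\to\CS$ by $g$ with $\gamma(0)=z$.
\end{lem}

\begin{proof}
Near any point, $g$ has the form $\zeta\mapsto\zeta^d$ in suitable local
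coordinates. Every plane curve has a continuous $d$th root: choose one on
each maximal interval where the curve is nonzero, and extend by zero. Thus
a lift defined on a compact interval $[0,T]$, $T\geqslant0$, can always be
prolonged. By Zorn's lemma there is a maximal lift $\gamma$ starting at
$z$, and its domain has the form $[0,T)$.

Suppose that $T<+\infty$. The accumulation set of $\gamma(t)$ in $\CR$ as
$t\to T$ is connected and lies in the countable set
$g^{-1}(\Gamma(T))\cup\{0,\infty\}$, so it is a single point. By maximality
this point is not in $\CS$, and by symmetry we may assume that it is
$\infty$. Now $g\to\infty$ along a half-line from the origin on which
$aw^p>0$, whereas $\Gamma$ is bounded on $[0,T]$. So $\gamma(t)$ avoids this
half-line for $t$ near $T$, and a continuous branch of $\log\gamma(t)$ has
bounded imaginary part. Therefore
$$
\nu\log\gamma(t)+P(\gamma(t))+Q(1/\gamma(t))
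=a\gamma(t)^p(1+o(1))\to\infty\quad\mbox{ as } t\to T.
$$
The left-hand side is a continuous logarithm of $\Gamma(t)$, so it extends
continuously to $[0,T]$. This is a contradiction.
\end{proof}

\section{Steep curves}\label{sec:steep}

A curve cannot gain more height than the length it travels. We are
interested in the curves that come within a fixed constant of this bound.

\begin{dfn}[Steep curve]
A smooth curve $\gamma:[0,+\infty)\to\CS$ of infinite length is
\textit{steep} if
$$
h(\gamma(t))\geqslant h(\gamma(0))+\ell_\gamma(t)-5
\quad\mbox{ for all } t\geqslant0.
$$
\end{dfn}

This property does not depend on the parametrisation. Every $w\in\CS$ is the
initial point of a steep curve, namely $t\mapsto we^{t}$ if
$|w|\geqslant1$, and $t\mapsto we^{-t}$ otherwise.

The next proposition is the heart of the proof. Roughly speaking, the length
$L$ of a steep curve is at most its height, and $g$ stretches by at least
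$p$ times that height. So $L$ grows like $e^{ps}$ in terms of the length $s$
of the lift, and this is only possible if the height of the lift grows like
$s$.

\begin{prop}\label{prop:steep}
There exists $R=R(g)>0$ with the following property. Let $\Gamma$ be a steep
curve and let $\gamma$ be a lift of $\Gamma$ by $g$. If
$h(\gamma(0))\geqslant R$ and $h(\Gamma(0))\geqslant R$, then $\gamma$ is
steep and $\ell_\gamma(t)\leqslant\ell_\Gamma(t)$ for all $t\geqslant0$.
\end{prop}

\begin{proof}
Take $r$ such that Lemma~\ref{lem:bounds} holds for both $g(z)$ and
$g(1/z)$, each with its own $b$ and $p$. Choose $R\geqslant r+5$ so large
that the set $\{h\geqslant R-5\}$ contains no critical value of $g$, and
that $Dg\geqslant1$ on this set. Replacing $g(z)$ by $g(1/z)$ and $\gamma$
by $1/\gamma$ if necessary, we may assume that $|\gamma(0)|>1$.

The curve $\Gamma$ stays in $\{h\geqslant R-5\}$, so it avoids the critical
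values and $\gamma$ is smooth. Moreover, $h(\gamma(t))\to+\infty$ by
\eqref{eq:proper}, so $\gamma$ has infinite length. Parametrise both curves
by the arc length $s$ of $\gamma$, and put
$$
x(s):=\log|\gamma(s)|,\qquad
L(s):=\ell_\Gamma(s)=\int_0^s Dg(\gamma(u))\,du.
$$
Then $|x'|\leqslant1$. Since $\Gamma$ is steep and
$h(\Gamma(0))\geqslant5$, we have
\begin{equation}\label{eq:L}
L(s)\leqslant h\bigl(g(\gamma(s))\bigr)\quad\mbox{ for all } s\geqslant0.
\end{equation}

We claim that $x(s)>x(0)+s-5$ for all $s\geqslant0$. If not, let $S$ be the
first parameter for which $x(S)=x(0)+S-5$. Then $S>1$, because
$|x'|\leqslant1$. On $[0,S]$ we have $x(s)\geqslant r+s$, so
Lemma~\ref{lem:bounds} applies there. As $x(s)\geqslant x(0)-1$ on $[0,1]$,
part (b) gives
$$
L(1)\geqslant be^{p(x(0)-1)}.
$$
Part (c) and \eqref{eq:L} give
$$
L'(s)\geqslant(p-e^{-s/2})L(s)\quad\mbox{ for } 1\leqslant s\leqslant S.
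$$
Dividing by $L(s)$ and integrating, we get
$L(S)\geqslant L(1)e^{p(S-1)-2}$. Hence, by part (a) and \eqref{eq:L},
$$
2be^{px(S)}\geqslant L(S)\geqslant be^{p(x(0)+S-2)-2}.
$$
Since $p\geqslant1$, this implies that
$$
x(S)\geqslant x(0)+S-2-\frac{2+\log2}{p}>x(0)+S-5,
$$
contrary to the choice of $S$. This proves the claim, and so $\gamma$ is
steep. In particular, $\gamma$ stays in $\{h\geqslant R-5\}$, where
$Dg\geqslant1$, and therefore $L(s)\geqslant s$.
\end{proof}

Observe that the loss of $5$ along $\Gamma$ is absorbed by the initial
height of $\Gamma$ in \eqref{eq:L}. For this reason, losses do not add up
under repeated lifting.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We now lift steep curves along an escaping orbit, one factor at a time.

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
Let $g_0,g_1,g_2,\ldots$ be the periodic sequence
$f_1,\ldots,f_k,f_1,\ldots$, and put
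$$
G_0:=\mathrm{id},\qquad G_{n+1}:=g_n\circ G_n,\qquad z_n:=G_n(z),
$$
so that $G_{kn}=f^n$. We have $h(z_{kn})\to+\infty$ by hypothesis. Applying
\eqref{eq:proper} to $f_k,\ldots,f_2$ in turn, we see that
$h(z_n)\to+\infty$ along the whole sequence. Let $R:=\max_i R(f_i)$, with
$R(f_i)$ as in Proposition~\ref{prop:steep}, and choose $N\in\N$ such that
$h(z_n)\geqslant R$ for all $n\geqslant kN$.

Suppose first that $N=0$. For $j\in\N$, take a steep curve starting at $z_j$
and, using Lemma~\ref{lem:lift}, lift it successively by
$g_{j-1},\ldots,g_0$ to curves starting at $z_{j-1},\ldots,z_0$. Call the
last of these $\gamma_j$. By Proposition~\ref{prop:steep}, the curves
$G_n\circ\gamma_j$, $0\leqslant n\leqslant j$, are all steep. Parametrising
$\gamma_j$ by arc length, we also have
$\ell_{G_n\circ\gamma_j}(s)\geqslant\ell_{\gamma_j}(s)=s$. Thus
\begin{equation}\label{eq:approx}
h\bigl(G_n(\gamma_j(s))\bigr)\geqslant h(z_n)+s-5
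\quad\mbox{ for } 0\leqslant n\leqslant j \mbox{ and } s\geqslant0.
\end{equation}
The curves $\gamma_j$ all start at $z$ and are $1$-Lipschitz in the
cylindrical metric, whose closed balls are compact. By the
Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a
curve $\gamma:[0,+\infty)\to\CS$ with $\gamma(0)=z$. Fixing $n$ and $s$ in
\eqref{eq:approx} and passing to the limit, we obtain the same inequality
for $\gamma$. For the multiples of $k$, this is \eqref{eq:main}.

For general $N$, apply the previous case to the point $f^N(z)$. By $kN$
applications of Lemma~\ref{lem:lift}, the resulting curve has a lift by
$f^N$ that starts at $z$, and this lift satisfies \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\gamma$ be the curve from Theorem~\ref{thm:estimate}. By
\eqref{eq:main},
$$
\inf_{s\geqslant0}h\bigl(f^n(\gamma(s))\bigr)\geqslant
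h\bigl(f^n(z)\bigr)-5\to+\infty\quad\mbox{ as } n\to\infty,
$$
which says that $f^n\to\{0,\infty\}$ uniformly on $\gamma$ in the spherical
metric. Also, $h(f^n(\gamma(s)))\to+\infty$ as $s\to+\infty$. This holds for
$n\geqslant N$ by \eqref{eq:main}, and hence for every $n\geqslant0$ by
\eqref{eq:proper}. Taking $n=0$ and using the continuity of $\gamma$, we see
that $\gamma(s)$ converges to a point $\alpha\in\{0,\infty\}$. This proves
the first assertion.

It remains to make the curve injective. In a path-connected Hausdorff space,
any two distinct points are joined by an arc
\cite[Section~31]{willard}. So $\gamma([0,+\infty))\cup\{\alpha\}$ contains
an arc from $z$ to $\alpha$. With $\alpha$ removed, this arc escapes
uniformly, being a subset of $\gamma$. As it approaches $\alpha$ it leaves
each of the compact sets $\gamma([0,S])$, so $h\circ f^n\to+\infty$ along it
for every $n\geqslant0$. Hence it is a ray tail.
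\end{proof}

\begin{thebibliography}{RRRS11}

\bibitem[Bar07]{baranski}
K.~Bara\'nski, \emph{Trees and hairs for some hyperbolic entire maps of
finite order}, Math. Z. \textbf{257} (2007), 33--59.

\bibitem[BR25]{br}
W.~Bergweiler and L.~Rempe, \emph{The escaping set in transcendental
dynamics}, arXiv:2507.11370.

\bibitem[DK84]{dk}
R.~L. Devaney and M.~Krych, \emph{Dynamics of $\exp(z)$}, Ergodic Theory
Dynam. Systems \textbf{4} (1984), 35--52.

\bibitem[DT86]{dt}
R.~L. Devaney and F.~Tangerman, \emph{Dynamics of entire functions near the
essential singularity}, Ergodic Theory Dynam. Systems \textbf{6} (1986),
489--503.

\bibitem[Ere89]{eremenko}
A.~E. Eremenko, \emph{On the iteration of entire functions}, Dynamical
systems and ergodic theory (Warsaw, 1986), Banach Center Publ., vol.~23,
PWN, Warsaw, 1989, 339--345.

\bibitem[EL92]{el}
A.~E. Eremenko and M.~Yu. Lyubich, \emph{Dynamical properties of some
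classes of entire functions}, Ann. Inst. Fourier (Grenoble) \textbf{42}
(1992), 989--1020.

\bibitem[FM17]{fm}
N.~Fagella and D.~Mart\'i-Pete, \emph{Dynamic rays of bounded-type
transcendental self-maps of the punctured plane}, Discrete Contin. Dyn.
Syst. \textbf{37} (2017), 3123--3160. Statements are numbered as in the
March 2016 version of arXiv:1603.03311.

\bibitem[Kee89]{keen}
L.~Keen, \emph{Topology and growth of a special class of holomorphic
self-maps of $\CS$}, Ergodic Theory Dynam. Systems \textbf{9} (1989),
321--328.

\bibitem[Mar18]{martipete}
D.~Mart\'i-Pete, \emph{The escaping set of transcendental self-maps of the
punctured plane}, Ergodic Theory Dynam. Systems \textbf{38} (2018),
739--760.

\bibitem[Rem07]{rempe}
L.~Rempe, \emph{On a question of Eremenko concerning escaping components of
entire functions}, Bull. Lond. Math. Soc. \textbf{39} (2007), 661--666.

\bibitem[RRRS11]{rrrs}
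G.~Rottenfu\ss{}er, J.~R\"uckert, L.~Rempe and D.~Schleicher, \emph{Dynamic
rays of bounded-type entire functions}, Ann. of Math. (2) \textbf{173}
(2011), 77--125.

\bibitem[RS08]{rs}
G.~Rottenfu\ss{}er and D.~Schleicher, \emph{Escaping points of the cosine
family}, Transcendental dynamics and complex analysis, London Math. Soc.
Lecture Note Ser., vol.~348, Cambridge Univ. Press, 2008, 396--424.

\bibitem[SZ03]{sz}
D.~Schleicher and J.~Zimmer, \emph{Escaping points of exponential maps},
J. London Math. Soc. (2) \textbf{67} (2003), 380--400.

\bibitem[Wil70]{willard}
S.~Willard, \emph{General topology}, Addison-Wesley, Reading, MA, 1970.

\end{thebibliography}

\end{document}
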